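\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathsf{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\smallskip}

\begin{document}

\title[Global orthogonal nets]{Global solutions of Darboux's problem for orthogonal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An orthogonal net is determined near a point by its coordinate surfaces through that point. We solve this Goursat problem in the large. For a residual set of smooth data, with no smallness or decay assumption, the Lam\'e equations for nets on $S^n$ have a unique smooth solution on all of $\R^n$. The same holds for submanifolds with flat normal bundle. Some data do blow up, and we give an explicit example, but Egoroff data never do. The proofs rest on the fact that all smooth data come from dressing a constant frame by a skew-symmetric kernel. It also follows that every orthogonal net on a box is a $C^\infty$ limit of rational nets obtained from a Cartesian net by finitely many Ribaucour transformations.
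\end{abstract}

\maketitle

\section{Introduction}

Soliton theory supplies many explicit orthogonal nets. Two questions come with such constructions: whether they reach all nets, and whether the solutions exist globally. We begin with the definitions.

A smooth map $X(u_1,\ldots,u_n)$ into $\R^n$ or $S^n$ is an \emph{orthogonal net} if its partial derivatives are non-zero and mutually perpendicular. Their lengths $h_i$ are the \emph{Lam\'e coefficients}, and $\beta_{ij}=\p_jh_i/h_j$ are the \emph{rotation coefficients}. The net is \emph{Egoroff} if $\beta_{ij}=\beta_{ji}$. By Dupin's theorem the coordinate surfaces of a net are parametrized by lines of curvature. \emph{Darboux's problem} is to recover the net from the $n(n-1)/2$ coordinate surfaces through one point. For $n=3$ the data are three surfaces that meet orthogonally, in pairs, along lines of curvature. This is a Goursat problem for the Lam\'e equations, a first order system with quadratic nonlinearity. As is usual for the sine-Gordon equation, we take the moving frame as the unknown and allow the $h_i$ to pass through zero.

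Local solvability goes back to Darboux \cite{Da}; a proof for smooth data is given by Bobenko, Matthes and Suris \cite{BMS}. Zakharov \cite{Za} integrated the Lam\'e equations by dressing, which gives a solution wherever a certain integral operator is invertible. Krichever \cite{Kr} constructed algebro-geometric nets, and Liu and Ma\~nas \cite{LM} found the vectorial Ribaucour transformation. For $n=3$, Ganzha \cite{Ga} proved that iterated Ribaucour transforms are locally dense, in the sense of finite jets at a point. Terng and Wang \cite{TW} linked Egoroff nets to flat Lagrangian immersions and described their transformations by a rational loop group. Their global solutions of the Cauchy problem, taken from \cite{Te}, have generic rapidly decaying data. We know of no earlier global existence theorem for Darboux's problem with large smooth data. We prove the following.

\smallskip
(1) For a residual set of smooth data, Darboux's problem on $S^n$ has a unique smooth solution on all of $\R^n$. On each compact box the solvable data are open and dense. The same is true for the frames of submanifolds with flat normal bundle, in any dimension and positive codimension (Theorem \ref{main}).

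\smallskip
(2) Genericity cannot be dropped. For every $n\ge3$ there are rational data, immersed on the coordinate faces of the unit cube, whose solution blows up at the opposite vertex. Nearby solutions bubble off a sphere (Example \ref{blow}).

\smallskip
(3) Egoroff data never blow up. Hence all smooth Egoroff data give a global solution of the $\mathrm{U}(n)/\OO(n)$-system, which governs flat Lagrangian immersions (Theorem \ref{dual} and Corollary \ref{egoroff}).

\smallskip
(4) All smooth data, generic or not, arise by dressing with a smooth skew-symmetric kernel. The problem is solvable exactly when the Fredholm determinant of the kernel has no zero (Theorem \ref{inverse}).

\smallskip
(5) Ribaucour transformations are complete. Every orthogonal net on a box is a $C^\infty$ limit of rational nets, each obtained from a Cartesian net by finitely many of them (Theorem \ref{rational} and Corollary \ref{nets}).

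\smallskip
The reason for (1) is a sign. A real determinant normally vanishes on a hypersurface. Here the symmetric part of the operator is a sum of $N$ squares, where $N$ is the size of the frame, so a null vector must satisfy $N$ further equations. For nets on $S^n$ we have $N=n+1$, and a generic solution has no room for a singular point.

The finite rank formula of Section 3 is that of \cite{LM} (see also \cite{DFT}), and our integral equation is a form of the one in \cite{Za}. The idea of recovering the kernel from characteristic data is Kaup's \cite{Ka}, for the three-wave equations in three dimensions. We do not control the zeros of the $h_i$, so we make no claim about completeness of the induced metrics.

Section 2 sets up the problem and gives a blow-up criterion. Section 3 describes dressing by kernels, and Section 4 solves the inverse problem. Section 5 treats rational nets. The global theorems and the example are in the last section.

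\section{Geometry of orthogonal nets and Darboux data}

Fix $2\le n\le N$. The indices $i,j,k$ run from $1$ to $n$, and $A,C$ from $1$ to $N$. Let $e_A$ be the standard basis of $\R^N$. A \emph{box} is a product $B=I_1\times\cdots\times I_n$ of open intervals containing $0$; we allow $B=\R^n$. Write $[0,u]$ for the closed box with opposite vertices $0$ and $u$, and $|u|_1=\sum|u_i|$. Convergence in $C^\infty$ always means on compact sets.

A \emph{Lam\'e frame} is a smooth $\OO(N)$-valued map $E=(E_1,\ldots,E_N)$ such that
\begin{equation}\label{frame}
\p_jE_A=\beta_{jA}E_j,\qquad A\ne j,
\end{equation}
for some functions $\beta_{jA}$. Put $\beta_{jj}=0$. Then $\p_jE_j=-\sum_A\beta_{jA}E_A$, and the compatibility conditions are the \emph{Lam\'e equations}
\begin{align}
&\p_k\beta_{iA}=\beta_{ik}\beta_{kA}, && i,k,A\ \text{distinct},\label{L1}\\
&\p_j\beta_{ij}+\p_i\beta_{ji}+\sum_A\beta_{iA}\beta_{jA}=0, && i\ne j.\label{L2}
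\end{align}
An $\R^N$-valued map $y$ is \emph{parallel} to $E$ if $\p_jy=\mu_jE_j$ for all $j$. The compatibility condition is
\begin{equation}\label{comb}
\p_j\mu_i=\beta_{ij}\mu_j,\qquad i\ne j.
\end{equation}
If $y$ and $z$ are parallel maps, then the $1$-form $\la y,dz\ra$ is closed.

A parallel map with all $\mu_j\ne0$ is an orthogonal net on $\R^n$ if $N=n$. If $N>n$, it is a submanifold with flat normal bundle, parametrized by lines of curvature. When $N=n+1$, the last column $X=E_{n+1}$ is an orthogonal net on $S^n$ wherever its Lam\'e coefficients $\beta_{j,n+1}$ are non-zero. Conversely, a net $X$ on $S^n$ has the Lam\'e frame $(\p_1X/h_1,\ldots,\p_nX/h_n,X)$. Nets on $\R^n$ become nets on $S^n$ by stereographic projection.

\head{Ribaucour transformations}
If $y$ is parallel to $E$ and nowhere zero, then
\begin{equation}\label{rib}
\tilde E=\Big(I-\frac{2yy^\T}{|y|^2}\Big)E
\end{equation}
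is a Lam\'e frame, with $\tilde\beta_{jA}=\beta_{jA}-2\mu_j\la y,E_A\ra/|y|^2$. This is the classical \emph{Ribaucour transformation}. It is undone by the map $y/|y|^2$, which is parallel to $\tilde E$. The rank one transformations of Egoroff nets in \cite{TW} are the case $\mu_j=\alpha\la y,E_j\ra$ with $\alpha$ constant.

\head{Darboux data}
Let $\Pi\subset B$ be the union of the two-dimensional coordinate planes. \emph{Darboux data} consist of a map $E:\Pi\to\OO(N)$ that is smooth on each plane and satisfies \eqref{frame} in the two directions of that plane. For $n=3$ and $N=4$, three surfaces in $S^3$ as in the Introduction give such data. The set $\cd$ of Darboux data, with the $C^\infty$ topology on each plane, is closed in a Fr\'echet space. So it is a Baire space. \emph{Darboux's problem} is to extend given data to a Lam\'e frame on $B$.

Parallel maps make sense on $\Pi$. On one plane, \eqref{comb} is a linear Goursat problem. Hence parallel maps given on two crossing coordinate lines, and equal at the crossing, extend uniquely to a parallel map on the plane. The extension depends smoothly on parameters.

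Let $P_{iA}$ be the $(u_i,u_A)$-plane if $A\le n$, and the $u_i$-axis otherwise. Darboux data determine $\beta_{iA}=\la\p_iE_A,E_i\ra$ on $P_{iA}$.

\begin{lem}\label{stab}
Let $\beta,\tilde\beta$ solve \eqref{L1} near $[0,u]$, where $|u|_1\le L$ and all $|\beta_{iA}|\le M$. Suppose $|\beta_{iA}-\tilde\beta_{iA}|\le\epsilon$ on $P_{iA}\cap[0,u]$, with $\epsilon e^{(2M+1)L}<1$. Then $|\beta_{iA}-\tilde\beta_{iA}|\le\epsilon e^{(2M+1)L}$ on $[0,u]$. In particular, Darboux's problem has at most one solution.
\end{lem}

\begin{proof}
Let $m(t)$ be the largest of the differences on $\{v\in[0,u]:|v|_1\le t\}$. Join the projection of $v$ on $P_{iA}$ to $v$ by segments parallel to the remaining axes. Along this path $|\cdot|_1$ increases at unit speed, so \eqref{L1} gives $m(t)\le\epsilon+\int_0^t(2M+m)m$. Now apply Gronwall's inequality as long as $m\le1$.
\end{proof}

A \emph{$\tau$-extension} of Darboux data consists of a smooth function $\tau$ on $B$ without zeros on $\Pi$, and a Lam\'e frame on $\{\tau\neq0\}$ that extends the data and satisfies
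\begin{equation}\label{tau}
\p_i\p_j\log|\tau|=-\beta_{ij}\beta_{ji},\qquad i\ne j.
\end{equation}
A zero $p$ of $\tau$ is a \emph{first zero} if it is the only one in $[0,p]$. If $\tau(u)=0$, we get a first zero by minimizing $|\cdot|_1$ over the zeros in $[0,u]$.

\begin{lem}\label{crit}
If $p$ is a first zero of a $\tau$-extension, then $\beta$ is unbounded on $[0,p]\setminus\{p\}$. Hence the data extend to a Lam\'e frame on a box $B'\subset B$ if and only if $\tau$ has no zero in $B'$.
\end{lem}

\begin{proof}
The function $\p_j\log|\tau|$ is bounded on the part of the $u_j$-axis in $[0,p]$. If $\beta$ were bounded, integration of \eqref{tau} would bound it on all of $[0,p]\setminus\{p\}$. This contradicts $\tau(p)=0$. By Lemma \ref{stab}, a solution on a box containing $p$ would have the same $\beta$ on $[0,p]\setminus\{p\}$, so there is none.
\end{proof}

\section{Dressing by skew-symmetric kernels}

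Let $\Sigma$ be the disjoint union of $\Sigma_1,\ldots,\Sigma_N$, where $\Sigma_i=I_i$ and $\Sigma_A$ is a point for $A>n$. For $u\in B$, let $u_A\in\Sigma_A$ denote the coordinate $u_A$ if $A\le n$, and the unique point otherwise. For smooth functions $y,z$ on $\Sigma$, put
\[
b_u(y,z)=\frac12\sum_Ay(0_A)z(0_A)+\sum_j\int_0^{u_j}y\,dz,
\]
where the $j$-th integral is taken in $\Sigma_j$. Then
\begin{equation}\label{sym}
b_u(y,z)+b_u(z,y)=\sum_Ay(u_A)z(u_A).
\end{equation}

\head{Kernels of finite rank}
Let $\phi=(\phi^1,\ldots,\phi^r)^\T:\Sigma\to\R^r$ be smooth, and let $\Theta$ be a real skew-symmetric $r\times r$ matrix. Write $\phi_A=\phi(u_A)$ and $\phi_j'=\phi'(u_j)$. Define
\begin{equation}\label{finite}
\Omega=\Theta+\big(b_u(\phi^a,\phi^c)\big)_{a,c},\qquad
\Phi=(\phi_1,\ldots,\phi_N),\qquad E=I-\Phi^\T\Omega^{-1}\Phi .
\end{equation}
By \eqref{sym},
\begin{equation}\label{Om}
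\Omega+\Omega^\T=\Phi\Phi^\T,\qquad \p_j\Omega=\phi_j\phi_j'^{\,\T}.
\end{equation}

\begin{lem}\label{fin}
Where $\det\Omega\ne0$, the map $E$ is a Lam\'e frame with $\beta_{jA}=-\phi_j'^{\,\T}\Omega^{-1}\phi_A$ for $A\neq j$, and $\tau=\det\Omega$ satisfies \eqref{tau}.
\end{lem}

\begin{proof}
The first identity in \eqref{Om} gives $E^\T E=I$. For $A\ne j$, put $v=\Omega^{-1}\phi_A$, so that $E_A=e_A-\Phi^\T v$. Then $\p_jv=-(\phi_j'^{\,\T}v)\,\Omega^{-1}\phi_j$, and
\[
\p_jE_A=-(\phi_j'^{\,\T}v)(e_j-\Phi^\T\Omega^{-1}\phi_j)=-(\phi_j'^{\,\T}v)E_j .
\]
Finally $\p_j\log|\det\Omega|=\phi_j'^{\,\T}\Omega^{-1}\phi_j$. For $i\neq j$ its $u_i$-derivative is $-\beta_{ji}\beta_{ij}$.
\end{proof}

\head{Smooth kernels}
Let $\Lambda$ be a smooth real function on $\Sigma\times\Sigma$ with $\Lambda(s,t)=-\Lambda(t,s)$. Consider the operator $(L_uz)(s)=b_u(\Lambda(s,\cdot),z)$.

It factors as $L_u=K_uJ_u$, where $J_uz$ consists of the numbers $z(0_A)$ and the functions $x\mapsto z'(xu_j)$ on $[0,1]$. The reversed product $J_uK_u$ is an integral operator on a fixed compact space, namely $n$ intervals and $N$ points. Its kernel is smooth in all variables, including $u$. Put
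\[
\tau(u)=\det(1+J_uK_u).
\]
By the Fredholm alternative, $1+L_u$ is invertible if and only if it is surjective, if and only if $\tau(u)\ne0$. In that case let $R_u$ be the solution of
\begin{equation}\label{GL}
R_u(s,t)+b_u\big(\Lambda(s,\cdot),R_u(\cdot,t)\big)=\Lambda(s,t),
\end{equation}
and define $E^\Lambda$ by
\begin{equation}\label{ELam}
\la e_C,E^\Lambda_A\ra=\delta_{CA}-R_u(u_C,u_A).
\end{equation}
Fredholm's series show that $\tau$ and $\tau R_u(s,t)$ are smooth in $(u,s,t)$, and that they depend continuously on $\Lambda$ in the $C^\infty$ topologies.

\begin{pro}\label{smooth}
On $\{\tau\ne0\}$, the map $E^\Lambda$ is a Lam\'e frame, and \eqref{tau} holds.
\end{pro}

\begin{proof}
Suppose first that $\Lambda(s,t)=\phi(s)^\T\Theta^{-1}\phi(t)$. Then $\tau=\det\Omega/\det\Theta$ and $R_u(s,t)=\phi(s)^\T\Omega^{-1}\phi(t)$. So $E^\Lambda$ is the frame \eqref{finite}, and Lemma \ref{fin} applies.

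Such kernels are dense. Indeed, polynomials are $C^\infty$ dense on each component of $\Sigma\times\Sigma$, and invertible matrices are dense among skew-symmetric matrices of even size. The assertions are closed conditions, so they hold for all $\Lambda$.
\end{proof}

\section{The inverse problem}

We now show that all Darboux data come from a kernel. The diagonal blocks of the kernel are not unique, and must be chosen with some care to be smooth. This is the purpose of the following lemma.

\begin{lem}\label{axis}
Let $I$ be an open interval and $\xi:I\to S^{N-1}$ a smooth curve. There are curves $x^s:I\to\R^N$, depending smoothly on $s\in I$, such that $dx^s/dr$ is a multiple of $\xi(r)$, $x^s(s)=\xi(s)$, and
\begin{equation}\label{c}
c(s,t):=1-\la x^s(r),x^t(r)\ra+\int_s^r\la x^s,dx^t\ra+\int_t^r\la x^t,dx^s\ra=0 .
\end{equation}
\end{lem}

\begin{proof}
For a smooth function $\mu$ on $I\times I$, put
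\[
x^s(r)=\xi(s)+\int_s^r\mu(s,\rho)\xi(\rho)\,d\rho,\qquad g(s,r)=\la x^s(r),\xi(r)\ra .
\]
The expression in \eqref{c} is independent of $r$ and symmetric in $s,t$. Taking $r=t$ gives
\begin{equation}\label{c2}
c(s,t)=1-g(s,t)+\int_s^tg(s,r)\mu(t,r)\,dr .
\end{equation}
Note that $g(s,s)=1$ and $c(s,s)=0$.

We first make $c$ vanish to infinite order on the diagonal. Suppose
\[
c=\gamma(s)(t-s)^q+O((t-s)^{q+1}),\qquad q\ge1 .
\]
If $q$ is odd, the symmetry of $c$ forces $\gamma=0$. If $q$ is even, add $m(s)(t-s)^{q-1}$ to $\mu(s,t)$. By \eqref{c2} this changes $c$ by $-\frac2qm(s)(t-s)^q+O((t-s)^{q+1})$, so $m=q\gamma/2$ removes the leading term. A change of order $(t-s)^q$ in $\mu$ changes $c$ by $O((t-s)^{q+1})$. Hence Borel's lemma gives a smooth $\mu$ for which $c$ is flat on the diagonal.

With this $\mu$, solve
\[
\int_s^tg(s,r)\nu(t,r)\,dr=-c(s,t)
\]
for $\nu$. Differentiation in $s$ turns this into the equivalent Volterra equation
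\[
\nu(t,s)-\int_s^t\p_sg(s,r)\,\nu(t,r)\,dr=\p_sc(s,t).
\]
Its solution is smooth, and flat on the diagonal. Replace $\mu(t,r)$ by $\mu(t,r)+\nu(t,r)$ for $r\le t$, and leave it unchanged for $r\ge t$. The new $\mu$ is smooth, and $g(s,r)$ is unchanged for $r\ge s$. So \eqref{c2} now vanishes for $s\le t$, and by symmetry for all $s,t$.
\end{proof}

\begin{thm}\label{inverse}
Let $E$ be Darboux data with $E(0)=I$. There is a smooth skew-symmetric kernel $\Lambda$ such that $\tau\ne0$ and $E^\Lambda=E$ on $\Pi$. Consequently all Darboux data have a $\tau$-extension, and Darboux's problem is solvable exactly when its $\tau$ has no zero.
\end{thm}

\begin{proof}
For $s\in\Sigma_A$, let $\Pi_s=\{u\in\Pi:u_A=s\}$. This set is connected, and it is all of $\Pi$ if $A>n$.

\smallskip\noindent
{\it Step 1. A family of parallel maps.} We construct parallel maps $y^s$ on $\Pi$, smooth in $s\in\Sigma$, such that
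\begin{equation}\label{ys}
y^s=e_A-E_A\quad\text{on }\Pi_s,\qquad s\in\Sigma_A .
\end{equation}
For $A>n$, equation \eqref{ys} is the definition.

Let $s\in\Sigma_i$. On the $u_i$-axis put $y^s=e_i-x^s$, where $x^s$ is given by Lemma \ref{axis} for the curve $\xi=E_i$. On the line $u_i=s$ of the $(u_i,u_j)$-plane put $y^s=e_i-E_i$. These two maps are parallel and agree where the lines cross, so they extend to that plane. This defines $y^s$ on all the axes, and we extend it to the remaining planes in the same way. When $s=0_i$ those planes lie in $\Pi_s$, and \eqref{ys} holds there by uniqueness.

\smallskip\noindent
{\it Step 2. The resolvent kernel.} For $s\in\Sigma_A$ and $t\in\Sigma$, define a function $R_u(s,t)$ of $u\in\Pi$ by
\begin{equation}\label{Rdef}
dR(s,t)=\la y^s,dy^t\ra,\qquad R(s,t)=\la e_A,y^t\ra\ \text{ on }\Pi_s .
\end{equation}
The form is closed on each plane. The two requirements are consistent, because of \eqref{ys} and because $dy^t\perp E_A$ along $\Pi_s$. We claim that
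\begin{equation}\label{Rsym}
R(s,t)+R(t,s)=\la y^s,y^t\ra .
\end{equation}
The difference of the two sides is constant in $u$. Let $s\in\Sigma_A$ and $t\in\Sigma_C$. If $A\ne C$, or if $A=C>n$, then $\Pi_s$ meets $\Pi_t$. At a common point the difference is
\[
\la e_A,e_C-E_C\ra+\la e_C,e_A-E_A\ra-\la e_A-E_A,e_C-E_C\ra=0 .
\]
If $A=C=i$, then at the point $u_i=r$ of the $u_i$-axis we have
\[
R(s,t)=\la e_i,y^t\ra+\int_s^r\la x^s,dx^t\ra .
\]
So the difference is $c(s,t)$, which vanishes by Lemma \ref{axis}. This proves \eqref{Rsym}.

\smallskip\noindent
{\it Step 3. A Riccati equation.} By \eqref{Rdef},
\begin{equation}\label{Rleft}
R_u(u_A,t)=\la e_A,y^t(u)\ra .
\end{equation}
With \eqref{ys} and \eqref{Rsym}, this gives
\begin{equation}\label{Rval}
R_u(u_C,u_A)=\delta_{CA}-\la e_C,E_A\ra,\qquad R_u(s,u_j)=-\la y^s,E_j\ra .
\end{equation}
Let $R'$ denote the derivative of $R(s,t)$ in $s$. Differentiate \eqref{Rleft} for $A=j$ along a coordinate line in the direction $u_j$. We get
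\[
R_u'(u_j,t)=\la e_j-y^{u_j},\p_jy^t\ra=\la E_j,\p_jy^t\ra .
\]
Since $\p_jy^t$ is a multiple of $E_j$, it follows that
\begin{equation}\label{ric}
\p_jR_u(s,t)=-R_u(s,u_j)\,R'_u(u_j,t).
\end{equation}

\smallskip\noindent
{\it Step 4. The integral equation.} Let $\Lambda$ be the skew-symmetric part of $R_0$, and put $\rho_A=R_0(0_A,\cdot)$. Since $E(0)=I$, we have $\rho_A(0_C)=0$. By \eqref{Rsym} and \eqref{Rleft},
\[
R_0(s,t)=\Lambda(s,t)+\tfrac12\sum_A\rho_A(s)\rho_A(t),\qquad \Lambda(s,0_A)=-\rho_A(s).
\]
Thus \eqref{GL} holds at $u=0$. Let $Z_u(s,t)$ be the left side of \eqref{GL} minus the right side. By \eqref{ric},
\[
\p_jZ_u(s,t)=-Z_u(s,u_j)\,R_u'(u_j,t).
\]
Along a coordinate segment that starts where $Z=0$, the function $Z_u(s,u_j)$ therefore satisfies a homogeneous Volterra equation. So it vanishes, and with it $Z$. Hence \eqref{GL} holds on all of $\Pi$.

It follows that $z\mapsto z(s)-b_u(R_u(s,\cdot),z)$ is a right inverse of $1+L_u$. So $\tau\ne0$ on $\Pi$, and $E^\Lambda=E$ there by \eqref{Rval}. For general data, apply this to $E(0)^{-1}E$ and use Proposition \ref{smooth} and Lemma \ref{crit}.
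\end{proof}

\section{Rational nets and completeness of Ribaucour transformations}

For the data \eqref{finite} and $1\le q\le r$, let $\Omega^{(q)}$ be the leading $q\times q$ block of $\Omega$, and $\Phi^{(q)}$ the first $q$ rows of $\Phi$. Let $E^{(q)}$ be the Lam\'e frame formed from them, and put $E^{(0)}=I$. We first recall how the vectorial transformation splits into classical ones (cf. \cite{LM,DFT}).

\begin{lem}\label{split}
Where $\Omega^{(q-1)}$ and $\Omega^{(q)}$ are invertible, $E^{(q)}$ is a Ribaucour transform of $E^{(q-1)}$.
\end{lem}

\begin{proof}
In this proof we drop the superscript $(q-1)$, and write
\[
\Omega^{(q)}=\begin{pmatrix}\Omega&a\\ c^\T&d\end{pmatrix},\qquad
\Phi^{(q)}=\begin{pmatrix}\Phi\\ f^\T\end{pmatrix}.
\]
By \eqref{Om}, $a+c=\Phi f$ and $2d=|f|^2$. Put
\[
v=\Omega^{-1}a,\qquad y=f-\Phi^\T v,\qquad \delta=d-c^\T v\ne0 .
\]
Then $|y|^2=2\delta$ and $\Phi y=c-\Omega^\T v$. The latter gives $E^\T y=f-\Phi^\T(\Omega^\T)^{-1}c$. Block inversion now yields
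\[
E^{(q)}=E-\delta^{-1}y\,(E^\T y)^\T=\big(I-2yy^\T/|y|^2\big)E .
\]
Finally, put $\mu_j=(\phi^q)'(u_j)-\phi_j'^{\,\T}v$. Then $\p_jv=\mu_j\Omega^{-1}\phi_j$, so $\p_jy=\mu_jE_j$.
\end{proof}

Now take every $I_j=\R$. Let the $\phi^a$ be polynomial on each $\Sigma_j$, with $\phi^1,\ldots,\phi^N$ the characteristic functions of $\Sigma_1,\ldots,\Sigma_N$. The frames $E^{(q)}$ are then rational in $u$. The next proposition is the source of global regularity.

\begin{pro}\label{count}
Let $N>n$. For almost every skew-symmetric $\Theta$, all the matrices $\Omega^{(q)}(u)$ are invertible for all $u\in\R^n$.
\end{pro}

\begin{proof}
Suppose $\Omega^{(q)}(u)z=0$ with $0\ne z\in\R^q$. By \eqref{Om},
\[
|\Phi^{(q)\T}z|^2=2z^\T\Omega^{(q)}z=0 .
\]
If $q\le N$ this is impossible, because $\Phi^{(q)\T}z=(z,0)$.

If $q>N$, then $\Phi^{(q)}$ has rank $N$. So the pairs $(u,\R z)$ with $\Phi^{(q)\T}z=0$ form a manifold of dimension $n+q-N-1$. Fix such a pair. The equation $\Omega^{(q)}z=0$ prescribes $\Theta^{(q)}z$, and the prescribed vector lies in $z^\perp$ by \eqref{sym}. The linear map $\Theta\mapsto\Theta^{(q)}z$ has image $z^\perp$, so the solutions form an affine subspace of codimension $q-1$.

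Hence the triples $(u,\R z,\Theta)$ with $\Omega^{(q)}(u)z=0$ form a manifold of dimension
\[
\dim\mathfrak{so}(r)+n-N<\dim\mathfrak{so}(r).
\]
Its projection to $\mathfrak{so}(r)$ has measure zero.
\end{proof}

Call a Lam\'e frame \emph{elementary} if it is obtained from a constant frame by finitely many Ribaucour transformations, with all frames in the chain rational and smooth on the whole of $\R^n$.

\begin{thm}\label{rational}
Let $N>n$. Restrictions of elementary frames to $\Pi$ are dense in $\cd$. Every Lam\'e frame on a box is a $C^\infty$ limit of elementary frames.
\end{thm}

\begin{proof}
Let $E$ be Darboux data. We may assume $E(0)=I$. Take $\Lambda$ from Theorem \ref{inverse}. As in Proposition \ref{smooth}, approximate it in $C^\infty$ by kernels
\[
\Lambda_m(s,t)=\phi(s)^\T\Theta^{-1}\phi(t),
\]
with $\phi$ polynomial as above, $r$ even and $\Theta$ invertible. By Proposition \ref{count} we may perturb $\Theta$ so that no $\det\Omega^{(q)}$ vanishes on $\R^n$. Then $E^{\Lambda_m}$ is elementary by Lemma \ref{split}, and $E^{\Lambda_m}\to E^\Lambda$ in $C^\infty$ on $\{\tau\ne0\}$.

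This set contains $\Pi$, which proves the first assertion. If the data come from a Lam\'e frame on $B$, then the set is all of $B$ by Lemma \ref{crit}, and $E^\Lambda$ is that frame by Lemma \ref{stab}.
\end{proof}

\begin{cor}\label{nets}
Let $X$ be an orthogonal net on $\R^n$ or $S^n$, defined on a box. Then $X$ is a $C^\infty$ limit of rational maps $X_m$, which are orthogonal nets on any given compact set for large $m$. On $S^n$, the frame of $X_m$ is obtained from that of a Cartesian net by finitely many Ribaucour transformations.
\end{cor}

\begin{proof}
By stereographic projection we may work on $S^n$. Apply Theorem \ref{rational} with $N=n+1$ and take last columns. The Ribaucour transform of the constant frame by $y=(u,1)$ is the frame of a stereographic image of the Cartesian net. This step is invertible, so each chain can be started there.
\end{proof}

\section{Global solutions, Egoroff nets and an example}

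\begin{thm}\label{main}
Let $N>n$. Let $K\subset B$ be a product of compact intervals containing $0$. The set $\cd_K$ of Darboux data that extend to a Lam\'e frame on a box containing $K$ is open and dense in $\cd$. Consequently, for a residual set of data, Darboux's problem has a unique smooth solution on all of $B$. In particular this holds for $B=\R^n$.
\end{thm}

\begin{proof}
The set $\cd_K$ is dense by Theorem \ref{rational}.

Let $E\in\cd_K$, with rotation coefficients $\beta$, and let $\tilde E\in\cd$ be close to $E$ in $C^1$ on $\Pi\cap K$. By Theorem \ref{inverse}, $\tilde E$ has a $\tau$-extension, say with function $\tilde\tau$ and coefficients $\tilde\beta$. Suppose $\tilde\tau$ has a zero in $K$, and let $p\in K$ be a first zero. Apply Lemma \ref{stab} to the boxes $[0,u]$ with $u\in[0,p]\setminus\{p\}$. It gives $|\tilde\beta_{iA}-\beta_{iA}|\le1$ on $[0,p]\setminus\{p\}$, which contradicts Lemma \ref{crit}. So $\tilde\tau\neq0$ on $K$, and hence on a slightly larger box. Thus $\cd_K$ is open.

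Exhaust $B$ by a sequence of such sets $K$. The intersection of the $\cd_K$ is residual, and for data in it the local solutions fit together by Lemma \ref{stab}.
\end{proof}

\head{Egoroff nets and flat Lagrangian immersions}
Equation \eqref{L1} for the $n\times n$ matrix $(\beta_{ij})$ is invariant under transposition. When the transposed data also come from a frame, there are no exceptional data at all.

\begin{thm}\label{dual}
Let $E$ and $E^*$ be Darboux data with values in $\OO(N)$ and $\OO(N^*)$, where $N,N^*\ge n$. Suppose $\beta^*_{ij}=\beta_{ji}$ on the $(u_i,u_j)$-plane for all $i\ne j$. Then both extend to Lam\'e frames on $B$, and $\beta^*_{ij}=\beta_{ji}$ everywhere.
\end{thm}

\begin{proof}
Take $\tau$-extensions with functions $\tau$ and $\tau^*$, and put $f=\log|\tau\tau^*|$. On any box where $\tau\tau^*\ne0$, Lemma \ref{stab} gives $\beta^*_{ij}=\beta_{ji}$. Hence there
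\[
\p_i\p_jf=-2\beta_{ij}\beta_{ji},\qquad i\neq j .
\]
By \eqref{L1} and \eqref{L2}, $\p_j\sum_A\beta_{iA}^2=-2\beta_{ij}\p_i\beta_{ji}$ for $j\ne i$. The same holds for $\beta^*$. Adding the two identities gives
\[
\p_j\Big(\sum_A\beta_{iA}^2+\sum_A\beta_{iA}^{*\,2}\Big)=-2\p_i(\beta_{ij}\beta_{ji})=\p_j\p_i^2f .
\]
Therefore
\[
\p_i^2f=\sum_A\beta_{iA}^2+\sum_A\beta_{iA}^{*\,2}+c_i(u_i).
\]
The function $c_i$ can be computed on the $u_i$-axis, so it is smooth on all of $I_i$.

Suppose $p$ is a first zero of $\tau\tau^*$. For $0\le t<1$ we obtain
\begin{align*}
\frac{d^2}{dt^2}f(tp)\ \ge\ &\sum_{i<j}\Big((\beta_{ij}p_i-\beta_{ji}p_j)^2+(\beta_{ji}p_i-\beta_{ij}p_j)^2\Big)\\
&+\sum_ic_i(tp_i)\,p_i^2 .
\end{align*}
The right side is bounded below. Hence so is $f(tp)$, which contradicts $\tau\tau^*(p)=0$.
\end{proof}

\begin{cor}\label{egoroff}
Darboux data with $\beta_{ij}=\beta_{ji}$ on each $(u_i,u_j)$-plane extend to a unique Lam\'e frame on $B$, and $(\beta_{ij})$ is symmetric everywhere.
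\end{cor}

\begin{proof}
Take $E^*=E$ in Theorem \ref{dual}.
\end{proof}

For $N=n$ the resulting $\beta$ solves the $\mathrm{U}(n)/\OO(n)$-system. So every solution $h$ of the linear system \eqref{comb} gives the associated family of \cite{TW} on the whole of $B$. Where all $h_i\neq0$, its members are flat Lagrangian immersions in $\mathbb{C}^n$ for real $\lambda\neq0$, and an Egoroff net for $\lambda=0$.

\head{Blow-up}
We end by showing that Theorem \ref{main} fails for some data, even for immersed coordinate surfaces.

\begin{eg}\label{blow}
Let $n\ge3$, $N=n+1$ and $F(s)=s(1-s)^2$. In \eqref{finite} take $r=2$ and $\Theta_{12}=\epsilon$. Let $\phi^1=F'$ and $\phi^2(s)=s$ on each $\Sigma_j$, and let $\phi^1=0$ and $\phi^2=1$ on $\Sigma_{n+1}$. Put
\[
v=(F'(u_1),\ldots,F'(u_n)),\qquad \varphi=\epsilon+\sum_jF(u_j).
\]
Then
\[
\Omega=\begin{pmatrix}\frac12|v|^2&\varphi\\ \la u,v\ra-\varphi&\frac12(1+|u|^2)\end{pmatrix},
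\]
and
\[
4\det\Omega=|v|^2+\big(|u|^2|v|^2-\la u,v\ra^2\big)+\big(2\varphi-\la u,v\ra\big)^2 .
\]
So $\det\Omega=0$ exactly when $v=0$ and $\varphi=0$.

On $\Pi$ some coordinate vanishes, so $|v|\ge1$ and we have Darboux data. The critical points of $F$ are $1/3$ and $1$, with values $4/27$ and $0$. Hence for small $\epsilon\ne0$ the solution is smooth on $\R^n$. For $\epsilon=0$ the determinant vanishes only at $p=(1,\ldots,1)$. By Lemmas \ref{fin} and \ref{crit}, the rotation coefficients then blow up at $p$, and Darboux's problem has no solution on any box containing $p$.

By the proof of Lemma \ref{split}, the net $E_{n+1}$ is a stereographic image of
\[
x=u-wv,\qquad w=2\varphi/|v|^2 ,
\]
whose Lam\'e coefficients are $1-wF''(u_i)$. Let $\epsilon=0$, and consider the face of the unit cube in the $(u_i,u_j)$-plane. There $w\ge0$. If $u_i\le2/3$, then $F''(u_i)\le0$. If $u_i\ge2/3$, then $F''(u_i)\le2$ and $w\le2(\frac2{27}+\frac4{27})=\frac49$. In both cases the coefficient is at least $1/9$. So the given surfaces are immersed on these faces.

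Finally, for $\zeta\ne0$ we have $x(p+\epsilon\zeta)\to p-\zeta/|\zeta|^2$ as $\epsilon\to0$. Thus the smooth solutions degenerate by concentrating, at the point $p$, an inverted Cartesian net that covers the sphere.
\end{eg}

\end{document}
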